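\documentclass{amsart}

\usepackage{amsfonts, amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{alg}[thm]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\slk}{{\rm SL_2}(K)}
\newcommand{\Min}{\operatorname{Min}}

\title[Translation length minimisation in ${\rm SL_2}$]{Translation length minimisation in finitely generated subgroups of ${\rm SL_2}$ over non-archimedean local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conder showed that minimising translation lengths on the Bruhat-Tits tree decides whether two elements of $\slk$, for a non-archimedean local field $K$, generate a discrete and free group of rank two. He later conjectured a version of this theorem for $n$ generators. We show that the conjecture is false for every $n\ge 5$ and every $K$, and that the associated algorithm accepts some groups which are not discrete. We then show that it becomes true for all $n$ if a second function of the same translation lengths is minimised first. This extends the two-generator algorithm to any number of isometries of any locally finite simplicial tree. The algorithm uses only translation lengths, and the number of replacements it makes is linear in those of the input.
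\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a non-archimedean local field. Conder \cite{C1} gave an algorithm to decide whether two elements of $\slk$ generate a subgroup which is discrete and free of rank two. It applies Nielsen transformations that reduce translation lengths on the Bruhat-Tits tree, and stops at an elliptic element or at a pair to which the Ping Pong Lemma applies. Translation lengths are determined by traces, so the tree itself never has to be examined. Two-generated discrete groups with torsion were subsequently studied in \cite{CS}.

For a tuple $X=(g_1,\dots,g_n)$ of isometries of a tree, Conder \cite{C2} proposed minimising the sum of translation lengths
$$L(X)=\sum_i l(g_i)+\sum_{i<j}\big(l(g_ig_j)+l(g_ig_j^{-1})\big).$$
His Conjecture 2.3 asserts that if no product replacement (defined in Section 2) reduces $L(X)$, then some $g_i$ is elliptic or $X$ satisfies the hypotheses of the Ping Pong Lemma. He proved this for $n=2,3$, and verified it on millions of examples with $4\le n\le 10$. The underlying decision problem was solved for all $n$ by Markowitz \cite{M}, who made a theorem of Weidmann \cite{W} constructive. That algorithm uses a base vertex and a well-ordering of the paths leaving it, and it does not address the conjecture.

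We prove two results. The first is that translation length minimisation works for every $n$, provided that one also uses the function
\begin{equation}\label{defD}
D(X)=\frac12\max_{\sigma\in{\rm Sym}(n)}\sum_{i=1}^n\max\big\{l(g_i)+l(g_{\sigma(i)}),\ l(g_ig_{\sigma(i)})\big\}.
\end{equation}
If no product replacement reduces the pair $(D(X),L(X))$ lexicographically, then some $g_i$ is elliptic or $X$ satisfies the hypotheses of the Ping Pong Lemma (Theorem \ref{main}). The resulting algorithm makes at most $(n+1)D(X)$ replacements. Each is found from $O(n^3)$ translation lengths (Theorem \ref{algthm}), whereas the algorithm of \cite{C2} searches through $n4^{n-1}$ candidates.

The second result is that $L$ alone does not suffice. For every $K$ and every $n\ge5$, there is an $n$-tuple of hyperbolic elements of $\slk$ for which no product replacement reduces $L$, but which generates an indiscrete group (Theorem \ref{counter}). Hence the conjecture is false, and \cite[Algorithm 4.2]{C2} can return the wrong answer. We have not decided the original conjecture in the one remaining case $n=4$, although Theorems \ref{main} and \ref{algthm} include that case.

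Both results turn on the extra cancellation that can occur when two axes overlap in exactly one translation length, a case identified in \cite[Proposition 3.5]{C1}. Our use of midpoints in Section 3 comes from Nielsen's method \cite[Chapter I.2]{LS}, as adapted to trees in \cite{W,M}.

\medskip

Section 2 collects the facts that we need about isometries of trees. Section 3 proves the corrected conjecture, and Section 4 derives the algorithm from it. The counterexamples are constructed in Section 5, and a finite calculation used there is recorded in the appendix.

\section{Background}

We identify a simplicial tree $T$ with its geometric realisation. All groups are assumed to act without inversions, which can be arranged by subdividing. For an isometry $g$, let $\Min(g)$ be the subtree of points which $g$ moves by exactly its translation length $l(g)$. This is the fixed set of $g$ if $g$ is \textit{elliptic} ($l(g)=0$), and the axis of $g$ if $g$ is \textit{hyperbolic} ($l(g)>0$).

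\begin{prop}\label{basic}
Let $g,h$ be elements of a group acting on $T$.
\begin{enumerate}[label={$(\arabic*)$}]
\item For each $o\in T$, we have $d(o,go)=l(g)+2d(o,\Min(g))$.
\item We have $\max\{l(g)+l(h),l(gh)\}=l(g)+l(h)+2d(\Min(g),\Min(h))$.
\item Suppose that $g,h$ are hyperbolic and their axes meet in a path of length $\Delta$. If $\Delta=0$ or they translate this path in opposite directions, then $l(g^{-1}h)=l(g)+l(h)$. If the directions agree and $\Delta<\min\{l(g),l(h)\}$, then $l(g^{-1}h)=l(g)+l(h)-2\Delta$.
\end{enumerate}
\end{prop}
\begin{proof}
See \cite[Section 1]{CM} and \cite[Proposition 3.5 and the appendix]{C1}.
\end{proof}

On the Bruhat-Tits tree, $g\in\slk$ has translation length $-2\min\{0,v({\rm tr}(g))\}$, where $v$ is the valuation of $K$; see \cite[Proposition II.3.15]{MS}. In particular, $l$ is locally constant on $\slk$.

Throughout, $X=(g_1,\dots,g_n)$ with $n\ge2$. We call $X$ a \textit{ping pong tuple} if each $g_i$ is hyperbolic and its axis has an open segment of length $l(g_i)$ containing the projections of all the other axes. This is the form of the hypotheses of the Ping Pong Lemma used in \cite{C2}.

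\begin{lem}\label{PPL}
Let $X$ be an $n$-tuple in $\slk$, or in the isometry group of a locally finite tree with the topology of pointwise convergence. If $X$ is a ping pong tuple, then $\langle X\rangle$ is discrete and free of rank $n$. If some $g_i$ is elliptic, then it is not.
\end{lem}
\begin{proof}
For the first statement see \cite[Lemma 3.1]{C2}, which reformulates \cite[Proposition 1.6]{Lu}, and \cite[Proposition 3.7]{C1}. For the second, any $n$ generators of a free group of rank $n$ have infinite order, and an elliptic element of infinite order generates an infinite subgroup of a compact vertex stabiliser.
\end{proof}

Let $E$ be the set of $2n$ formal \textit{letters} $g_i^{\pm1}$. Given $h\in E$ and $S\subseteq E\setminus\{h^{\pm1}\}$, the \textit{product replacement} $X(h,S)$ is obtained by replacing each letter $a$ with
$$a'=h^{-\chi(a)}\,a\,h^{\chi(a^{-1})},$$
where $\chi$ is the indicator function of $S$. We call $h$ the \textit{multiplier}. These are Whitehead's automorphisms, and they preserve $\langle X\rangle$. The replacements in \cite{C2} are those with $h=g_j^{-1}$. This restriction makes no difference to translation lengths, since inverting $h$ and complementing $S$ only conjugates the resulting tuple.

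\section{Discrete and free subgroups}

In this section we prove the corrected conjecture. Minimising $D$ restricts the ways in which the axes can overlap, and we show that the remaining obstructions to ping pong can then be used to reduce $L$. We begin with the geometric meaning of $D$.

\begin{prop}\label{Dprop}
The number $D(X)$ is an integer, equal to $\min_{o\in T}\sum_i d(o,g_io)$. It is also the minimum of $s_1+\dots+s_n$ subject to
\begin{equation}\label{LP}
s_i+s_j\ge\max\{l(g_i)+l(g_j),l(g_ig_j)\}\qquad(1\le i,j\le n).
\end{equation}
Every optimal solution has the form $s_i=d(o,g_io)$ for some $o\in T$.
\end{prop}
\begin{proof}
By duality for the assignment problem \cite{Ku}, $2D(X)$ is the minimum of $\sum(r_i+r_i')$ over real numbers such that $r_i+r_j'$ is at least the right-hand side of (\ref{LP}). That side is symmetric in $i$ and $j$, so taking $s_i=(r_i+r'_i)/2$ proves the second statement.

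By Proposition \ref{basic}, the inequalities (\ref{LP}) say that the subtrees $\{o: d(o,g_io)\le s_i\}$ are non-empty and meet pairwise. By the Helly property of trees, this holds exactly when they have a common point. Finally, $\sum d(o,g_io)$ is affine on each edge, so its minimum is attained at a vertex.
\end{proof}

Call $X$ \textit{reduced} if each $g_i$ is hyperbolic and no replacement $X(h,\{a\})$ reduces $D$. For such a tuple, fix a point $o$ attaining the minimum in Proposition \ref{Dprop}, and write $|g|=d(o,go)$.

For $a\in E$, let $m_a$ be the midpoint of $[o,ao]$, and let $H_a$ be the component of $T\setminus\{m_a\}$ containing $ao$. Then $m_a=am_{a^{-1}}$. The axis of $a$ consists of the segment $I_a=[m_{a^{-1}},m_a]$ of length $l(a)$, a ray in $H_a$ and a ray in $H_{a^{-1}}$. The point $o$ projects to the midpoint of $I_a$.

For $h,a\in E$, let $t_h(a)$ be the distance from $m_{h^{-1}}$ to the projection of $m_a$ onto the axis of $h$. Put $\rho(a,b)=d(m_a,m_b)$ and
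$$S_h=\{a\in E\setminus\{h^{\pm1}\}: m_h\in[o,m_a]\}.$$
We say that $h$ is \textit{critical} if $S_h$ and $S_{h^{-1}}$ are both non-empty.

\begin{lem}\label{halftrees}
Let $X$ be reduced.
\begin{enumerate}[label={$(\arabic*)$}]
\item The sets $H_a$ are pairwise disjoint and contain none of the points $m_b$. If $a\ne h^{\pm1}$, then $H_a$ misses the axis of $h$.
\item Each $m_a$ projects into $I_h$. A letter $a\neq h^{\pm1}$ lies in $S_h$ if and only if $t_h(a)=l(h)$, and in $S_{h^{-1}}$ if and only if $t_h(a)=0$.
\item The tuple $X$ is a ping pong tuple if and only if no letter is critical.
\end{enumerate}
\end{lem}
\begin{proof}
Let $b\ne a^{\pm1}$. Since $X$ is reduced, $|b^{-1}a|\ge\max\{|a|,|b|\}$. Hence $[o,ao]\cap[o,bo]$ has length at most $\frac12\min\{|a|,|b|\}$, which gives $H_a\cap H_b=\varnothing$. Also $H_a\cap H_{a^{-1}}=\varnothing$ because $a$ is hyperbolic. As $H_a$ is open and $m_b$ lies in the closure of $H_b$, we have $m_b\notin H_a$. The complement of $H_a$ is convex, so it contains $I_h$. This proves (1).

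Part (2) follows because $m_a\notin H_h\cup H_{h^{-1}}$ and $o$ projects to the midpoint of $I_h$.

For $a\ne h^{\pm1}$, part (1) shows that $H_a$ and $m_a$ have the same projection onto the axis of $h$. Thus the axis of $a$ projects onto the segment between the positions $t_h(a^{-1})$ and $t_h(a)$. These segments fit into an open segment of length $l(h)$ unless both positions $0$ and $l(h)$ occur, which proves (3).
\end{proof}

For distinct letters $a,b$, define the \textit{defect}
$$\delta(a,b)=\rho(a,b)+\rho(a^{-1},b^{-1})-l(a^{-1}b).$$
It is non-negative, since $a^{-1}b$ moves $m_{b^{-1}}$ by at most $\rho(a,b)+\rho(a^{-1},b^{-1})$. The sum of $l(a^{-1}b)$ over all unordered pairs of distinct letters is $2L(X)$, so
\begin{equation}\label{Lformula}
L(X)=\sum_{\{a,b\}}\rho(a,b)-\frac12\sum_{\{a,b\}}\delta(a,b).
\end{equation}

\begin{lem}\label{defect}
Let $X$ be reduced and suppose that $\delta(a,b)>0$. After interchanging $a$ and $b$ if necessary, $b\in S_a$ and $b^{-1}\in S_{a^{-1}}$. In particular, $a$ is critical.
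\end{lem}
\begin{proof}
We have $\delta(a,a^{-1})=0$, so $b\ne a^{\pm1}$. Assume that $l(a)\le l(b)$. By Lemma \ref{halftrees}, if the two axes meet then their intersection is $I_a\cap I_b$, and otherwise the bridge between them joins $I_a$ to $I_b$.

It follows that $\rho(a,b)+\rho(a^{-1},b^{-1})$ equals $l(a)+l(b)+2k$ if the axes are at distance $k>0$. It equals $l(a)+l(b)$ if they meet in a point or with opposite directions, and $l(a)+l(b)-2\Delta$ if they overlap for length $\Delta$ with the same direction. By Proposition \ref{basic}, the defect vanishes except possibly in the last case with $\Delta=l(a)$. In that case $I_a\subseteq I_b$, so $t_a(b)=l(a)$ and $t_a(b^{-1})=0$.
\end{proof}

Put $\tau_h=\sum_{a\in E}(2t_h(a)-l(h))$, and note that $\tau_{h^{-1}}=-\tau_h$. The next proposition is the main step. Choosing a shortest critical letter ensures that the replacement does not lose any defect.

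\begin{prop}\label{move}
Let $X$ be reduced, and let $h$ be a critical letter with $|h|$ least among all critical letters and with $\tau_h\le0$. Then $X'=X(h,S_h)$ satisfies
$$D(X')\le D(X)\quad\text{and}\quad L(X')\le L(X)-l(h).$$
\end{prop}
\begin{proof}
Write $S=S_h$. Set $m'_a=h^{-1}m_a$ for $a\in S$ and $m'_a=m_a$ otherwise, so that $m'_a=a'm'_{a^{-1}}$ for every letter $a$. For $a\in S$,
\begin{equation}\label{depth}
d(o,m'_a)\le d(o,m_{h^{-1}})+d(m_{h^{-1}},m'_a)=d(o,m_h)+d(m_h,m_a)=\tfrac12|a|.
\end{equation}
Hence $|a'|\le d(o,m'_a)+d(m'_{a^{-1}},o)\le|a|$ for every $a\in E$, and $D(X')\le D(X)$.

Define a symmetric function $\rho'$ as follows. If both or neither of $a,b$ lie in $S$, let $\rho'(a,b)=\rho(a,b)$. If $a\in S$ and $b\notin S$, then $m_h\in[m_a,m_b]$, and we let
$$\rho'(a,b)=d(m_a,m_h)+d(m_{h^{-1}},m_b)=\rho(a,b)+2t_h(b)-l(h).$$
In each case $\rho'(a,b)\ge d(m'_a,m'_b)$. Therefore the numbers
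$$\delta'(a,b)=\rho'(a,b)+\rho'(a^{-1},b^{-1})-l(a'^{-1}b')$$
are non-negative, and (\ref{Lformula}) holds for $X',\rho',\delta'$. If $S$ has $k\ge1$ elements, then
$$\sum\rho'-\sum\rho=k\sum_{b\notin S}(2t_h(b)-l(h))=k(\tau_h-k\,l(h))\le-l(h).$$
It remains to show that $\sum\delta'\ge\sum\delta$. Take a pair with $\delta(a,b)>0$, labelled as in Lemma \ref{defect}. Then $a$ is critical, so $|a|\ge|h|$. We cannot have $b=h^{\pm1}$, since this would force $m_a=m_b$ and $m_{a^{-1}}=m_{b^{-1}}$, and hence $\delta(a,b)=0$.

Suppose that $a\ne h^{\pm1}$. Since $m_a\in[o,m_b]$ and $d(o,m_h)\le d(o,m_a)$, we have $a\in S$ if and only if $b\in S$. The same holds for $a^{-1}$ and $b^{-1}$. Thus $a'^{-1}b'$ is conjugate to $a^{-1}b$, and $\delta'(a,b)=\delta(a,b)$.

The other pairs of positive defect occur in twos, namely $\{h,b\}$ and $\{h^{-1},b^{-1}\}$ with $b\in S$ and $b^{-1}\in S_{h^{-1}}$. Here $b'=h^{-1}b$ and $\rho'(b,b^{-1})=\rho(h,b)+\rho(h^{-1},b^{-1})$, so
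$$\delta'(b,b^{-1})=2\rho'(b,b^{-1})-2l(h^{-1}b)=\delta(h,b)+\delta(h^{-1},b^{-1}).$$
As $\delta(b,b^{-1})=0$, these two defects are transferred to a pair which has not yet been counted. This proves the inequality.
\end{proof}

\begin{thm}\label{main}
Let $X$ be an $n$-tuple of isometries of a simplicial tree. If no product replacement reduces $(D(X),L(X))$ in the lexicographic order, then $X$ contains an elliptic element or is a ping pong tuple.
\end{thm}
\begin{proof}
Otherwise $X$ is reduced and has a critical letter, by Lemma \ref{halftrees}. Choose a critical letter $h$ with $|h|$ least, invert it if $\tau_h>0$, and apply Proposition \ref{move}.
\end{proof}

\section{The algorithm}

We now show that the replacement in Proposition \ref{move} can be found from translation lengths, without any search through subsets. The numbers $|g_i|$ are supplied by Proposition \ref{Dprop}, and the positions $t_h(a)$ by the following formula.

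\begin{lem}\label{positions}
If $X$ is reduced and $a,b\in E\setminus\{h^{\pm1}\}$, then
$$2\big(t_h(b)-t_h(a)\big)=l(a^{-2}h^2b^2h^2)-l(a^{-2}h^{-2}b^2h^2).$$
\end{lem}
\begin{proof}
Let $e,f$ be letters with $f\ne e^{-1}$. By Lemma \ref{halftrees} (1), the segments
$$[e^{-1}m_{e^{-1}},m_{e^{-1}}],\qquad[m_{e^{-1}},m_f],\qquad[m_f,fm_f]$$
concatenate to a geodesic. The first and last have positive length, and $e^2$ carries the first to $[m_e,em_e]$. So if $e_1\cdots e_k$ is a cyclically reduced word, translates of these geodesics fit together to form the axis of $e_1^2\cdots e_k^2$. With indices modulo $k$,
$$l(e_1^2\cdots e_k^2)=\sum_i\big(l(e_i)+\rho(e_i^{-1},e_{i+1})\big).$$
The difference in the statement is therefore $\rho(a,h)-\rho(a,h^{-1})+\rho(h^{-1},b)-\rho(h,b)$, which equals $(l(h)-2t_h(a))+(2t_h(b)-l(h))$.
\end{proof}

A letter $h$ is critical exactly when the largest of these differences $t_h(b)-t_h(a)$ is $l(h)$. In that case the least position is $0$, so the differences determine $S_h$ and $\tau_h$.

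\begin{alg}\label{algorithm}
Let $X$ be an $n$-tuple in $\slk$, or an $n$-tuple of isometries of a locally finite simplicial tree on which translation lengths can be computed.
\begin{enumerate}[label={$(\arabic*)$}]
\item If some $l(g_i)=0$, return false and the element $g_i$.
\item If some $X(h,\{a\})$ has smaller $D$ than $X$, replace $X$ by it and go to $(1)$.
\item Find the critical letters using Lemma \ref{positions}. If there are none, return true and the tuple $X$.
\item Let $|g_i^{\pm1}|=s_i$ for an optimal solution of $(\ref{LP})$, keeping the previous solution if $D(X)$ has not changed since it was chosen. Take a critical letter $h$ with $|h|$ least and $\tau_h\le0$. Replace $X$ by $X(h,S_h)$ and go to $(1)$.
\end{enumerate}
\end{alg}

\begin{thm}\label{algthm}
On input $X$, Algorithm \ref{algorithm} stops after at most $(n+1)D(X)$ replacements. It returns true, with a ping pong tuple generating $\langle X\rangle$, if $\langle X\rangle$ is discrete and free of rank $n$. Otherwise it returns false. Each iteration uses $O(n^3)$ translation lengths of words of length at most eight in the current generators.
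\end{thm}
\begin{proof}
The output is correct by Lemmas \ref{PPL} and \ref{halftrees}. Step (2) examines $4n(n-1)$ tuples, each requiring $O(n)$ new translation lengths, and step (3) requires $O(n^2)$. No replacement increases the integer $D$, which is positive until the algorithm stops. It thus suffices to show that at most $n$ consecutive replacements leave $D$ unchanged.

Consider such a replacement $X'=X(h,S_h)$. By the proof of Proposition \ref{move}, $|a'|=|a|$ for every letter. So the same solution of (\ref{LP}) and the same point $o$ serve for $X'$, and $m'_a$ is the midpoint of $[o,a'o]$. Equality holds in (\ref{depth}), so $[o,m'_a]$ passes through $m_{h^{-1}}$ for each $a\in S_h$. Writing $S'_k$ for the sets belonging to $X'$, we obtain $S'_h=\varnothing$.

We claim that $S'_k=\varnothing$ whenever $S_k=\varnothing$ and $|k|\le|h|$. First, $k\notin S_h$, as otherwise $m_k=m_h$ and $h\in S_k$. Hence $m'_k=m_k$. A letter $a\in S'_k$ would then have to lie in $S_h$, which would give $m_k\in[o,m_{h^{-1}}]$ and $h^{-1}\in S_k$. This proves the claim.

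Consequently, while $D$ is constant, successive multipliers have non-decreasing lengths and none of them becomes critical again. Each of the $n$ generators is used at most once.
\end{proof}

By (\ref{defD}), $D(X)$ is at most $n$ times the largest of the numbers $l(g_i)$ and $l(g_ig_j)$. The Hungarian method \cite{Ku} computes $D(X)$ and an optimal solution of (\ref{LP}) in polynomial time. Theorem \ref{algthm} counts operations in the group; for the precision needed when entries in $K$ are truncated, see \cite[Section 4]{C1}.

\section{Counterexamples}

In this final section we show that $D$ cannot be omitted from Theorem \ref{main}. Call $X$ \textit{strictly minimal} if $L(X(h,S))>L(X)$ whenever $S$ is a non-empty proper subset of $E\setminus\{h^{\pm1}\}$. The two excluded subsets only conjugate $X$, so such a tuple is minimal in the sense of \cite{C2}.

\begin{thm}\label{counter}
For every non-archimedean local field $K$ and every $n\ge5$, there is a strictly minimal $n$-tuple of hyperbolic elements of $\slk$ which generates an indiscrete subgroup. In particular, Conjecture $2.3$ of \cite{C2} fails for every $n\ge5$.
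\end{thm}

We first reduce to a question about free groups. Let $\Gamma$ be a finite connected graph with non-negative real edge lengths. For $g\in\pi_1(\Gamma)$, let $l(g)$ be the length of the cyclically reduced loop representing $g$. This defines $L$ and strict minimality for tuples in $\pi_1(\Gamma)$.

\begin{lem}\label{realise}
If a tuple in $\pi_1(\Gamma)$ is strictly minimal, then so is its image under some homomorphism $\pi_1(\Gamma)\to\slk$ which takes all non-trivial elements to hyperbolic elements.
\end{lem}
\begin{proof}
Insert edges of length zero so that every vertex has valency at most three. Strict minimality is a finite set of strict homogeneous linear inequalities in the edge lengths. We may therefore perturb and rescale to make all lengths positive even integers. After subdivision, $\Gamma$ is bipartite with edges of length one.

Take a spanning tree, and attach to it two pendant copies of each remaining edge, one at each endpoint. The resulting finite tree embeds in the Bruhat-Tits tree, whose valency is at least three. Orient the two copies of an edge consistently. Their initial vertices are an even distance apart, so some element of $\slk$ carries one copy to the other \cite[Chapter II]{S}. These elements define a homomorphism and an equivariant map from the universal cover of $\Gamma$ to the Bruhat-Tits tree. The map is locally injective, so it is an embedding and preserves translation lengths.
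\end{proof}

We use the following graph $\Gamma$ with base vertex $o$. A \textit{lollipop} is an edge, called its stem, with a loop at the far end.
\begin{itemize}
\item At $o$ there are loops $x$ and $y$, of lengths $6$ and $1$.
\item At $o$ there are lollipops $z$ and $b$, with stems of lengths $1$ and $\frac32$ and loops of length $0$.
\item At the point $m$ which is $\frac94$ along $x$ there is a lollipop $t$, with stem of length $R$ and loop of length $M$.
\item At the far end $s$ of the stem of $b$ there are loops $w_1,\dots,w_{n-5}$ of length $M$.
\end{itemize}
The same letters denote the corresponding free generators of $\pi_1(\Gamma,o)$. In a reduced word in $x,y,z,b$, each letter $x^{\pm1}$ contributes $6$ to the length of the based loop and each $y^{\pm1}$ contributes $1$. Each maximal power of $z$ contributes $2$, and each maximal power of $b$ contributes $3$.

Distances are measured in the universal cover with its edges of length zero collapsed. We write $o,m,s$ for the lifts determined by the base point. Put
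$$a=xzy,\qquad c=y^{-1}zy,\qquad \alpha=(a^{-1}b)^Na^{-1},\qquad \beta=(ba)^Nb,$$
and let $u=\alpha t\alpha^{-1}$ and $v=\beta t\beta^{-1}$. The elements $a,b,c$ freely generate a free group, since $ac^{-1}=xy$. Our tuple is
$$X=(a,\ b,\ c,\ bu,\ av,\ w_1,\dots,w_{n-5}).$$
We call $a,b,c$ \textit{short} and the other generators \textit{long}. We choose $N$ large, then $R$ large in terms of $N$, then $M$ large in terms of both.

The lollipops $u$ and $v$ are attached at $P=\alpha m$ and $Q=\beta m$. These points lie on the axes of $a^{-1}b$ and $ba$, at distances
$$p=12N+\tfrac{27}4\quad\text{and}\quad q=12N+\tfrac{21}4$$
from $o$. Neither $a^{-1}b$ nor $ba$ is a proper power, and no non-trivial powers of them are conjugate. Hence, for fixed $J\in\langle a,b,c\rangle$ and $N\to\infty$,
\begin{equation}\label{far}
\begin{aligned}
d(P,JQ)&=24N+O(1),\\
d(P,JP)&=24N+O(1)\quad\text{unless }J\in\langle a^{-1}b\rangle,\\
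d(Q,JQ)&=24N+O(1)\quad\text{unless }J\in\langle ba\rangle.
\end{aligned}
\end{equation}
In the two exceptional cases the distance is independent of $N$.

\begin{lem}\label{long}
A replacement with a long multiplier $h$ increases $L(X)$, unless $S$ is empty or all of $E\setminus\{h^{\pm1}\}$.
\end{lem}
\begin{proof}
Only finitely many words in $X$ are involved. By the first line of (\ref{far}), no letter $t^{\pm1}$ from $u$ cancels one from $v$ in any of them. The coefficient of $M$ in the length of such a word is thus the number of long letters in its cyclic reduction as a formal word in $X$.

The replacement changes only the number of letters $h^{\pm1}$. For each other generator $g$, the words $g'h$ and $g'h^{-1}$ still contain two of them in total. The remaining words gain one for each pair consisting of a letter in $S$ and a letter outside $S\cup\{h^{\pm1}\}$. So the coefficient of $M$ increases.
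\end{proof}

Up to conjugacy, every other replacement $X'$ fixes some $h\in\{a,b,c\}$ and replaces each other generator $g$ by $h^igh^{-j}$, with $i,j\in\{0,1\}$. We say that $g$ has \textit{type} $ij$. A set of generators \textit{moves rigidly} if its members other than $h$ all have type $00$ or all have type $11$. Let $\Sigma=\{1,a'^{\pm1},b'^{\pm1},c'^{\pm1}\}$, where $a',b',c'$ are the new short generators.

If $bu$ has type $ij$, call $h^ibP$ its \textit{head} and $h^jP$ its \textit{tail}. Its \textit{junctions} are the seven elements $J=h^{-j}gh^ib$ with $g\in\Sigma$. The product of its replacement with $g$ is conjugate to $uJ$, which has length $M+2R+d(P,JP)$ if $J\ne1$, and $M$ if $J=1$. Similarly, if $av$ has type $kl$, it has head $h^kaQ$, tail $h^lQ$ and junctions $h^{-l}gh^ka$. A generator $w_r$ of type $ef$ has head $h^es$ and tail $h^fs$.

Let $\kappa_1$ be the number of trivial junctions of $bu$ and $av$. Up to a constant which does not depend on the replacement,
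\begin{equation}\label{expansion}
L(X')=-2R\kappa_1+L(a',b',c')+\sum_{\text{long}}\ \sum_{g\in\Sigma}d(\text{tail},g\cdot\text{head})+\sum d(Z,Z').
\end{equation}
The last sum is over unordered pairs of heads or tails belonging to different long generators. Let $\kappa_2$ count the junctions of $bu$ lying in $\langle a^{-1}b\rangle$ together with those of $av$ lying in $\langle ba\rangle$. For $X$ itself, $(\kappa_1,\kappa_2)=(2,4)$. By (\ref{far}), any replacement with a lexicographically smaller pair increases $L$.

\begin{lem}\label{count}
We always have $(\kappa_1,\kappa_2)\le(2,4)$ lexicographically. If equality holds, then $\{a,b,bu,av\}$ moves rigidly or one of the following occurs:
\begin{enumerate}[label={$(\arabic*)$}]
\item $h=a$, the generators $b$ and $bu$ have the same type, and the types of $(bu,av)$ are $(01,00)$, $(01,11)$, $(01,01)$ or $(10,01)$;
\item $h=b$, the generators $a$ and $av$ have the same type, and the types of $(bu,av)$ are $(00,10)$, $(11,10)$, $(01,10)$ or $(01,01)$.
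\end{enumerate}
\end{lem}
\begin{proof}
The elements of $\Sigma$ are distinct, so $\kappa_1\le2$. Suppose that $\kappa_1=2$, and let $bu$ and $av$ have types $ij$ and $kl$. Junctions which involve $c$ do not contribute to $\kappa_2$. Below, $r$ ranges over $\{0,\pm1\}$.

If $h=a$, then $b$ has type $ij$ and $kl\ne10$. The relevant junctions of $bu$ are $1$, $a^{i-j+r}b$ and $(a^{i-j}b)^2$, of which $2+j-i$ lie in $\langle a^{-1}b\rangle$. Those of $av$ are three powers of $a$, one of them trivial, together with $a^{i-l}ba^{k+1-j}$ and $a^{j-l}b^{-1}a^{k+1-i}$. The first of these two lies in $\langle ba\rangle$ exactly when $kl=ji$, and the second exactly when $(ij,kl)=(10,01)$. Adding the counts gives the claim.

If $h=b$, then $a$ has type $kl$ and $ij\neq10$. The relevant junctions of $av$ are $1$, $b^{k-l+r}a$ and $(b^{k-l}a)^2$, of which $2+k-l$ lie in $\langle ba\rangle$. Those of $bu$ are three powers of $b$, one of them trivial, together with $b^{l-j}a^{-1}b^{i+1-k}$ and $b^{k-j}ab^{i+1-l}$. These two lie in $\langle a^{-1}b\rangle$ exactly when $ij=kl$ and when $ij=kl=01$ respectively. Again the claim follows.

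If $h=c$, then $b$ and $a$ have types $ij$ and $kl$. The only non-trivial junctions that can contribute are $c^{l-j}a^{-1}c^{i-k}b$ and $c^{i-l}bc^{k-j}a$. Both do so only if $i=j=k=l$.
\end{proof}

This count already gives a strictly minimal tuple with nine generators, without further calculation. Take $a,b,c$ instead to be the petals of a rose with unit edges, with $t$ attached at its vertex, and adjoin two long generators as above for each of the three pairs of short ones. A replacement which does not increase $L$ has a short multiplier and attains $(2,4)$ for all three pairs. The pair not containing the multiplier then moves rigidly. This excludes cases (1) and (2) for the other pairs, so the whole tuple moves rigidly.

With five generators, cases (1) and (2) must be examined. The element $c$ and the edge lengths were chosen for this purpose.

\begin{prop}\label{strict}
For every $n\ge5$, the tuple $X$ is strictly minimal once the loop of $b$ is given a sufficiently small positive length.
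\end{prop}
\begin{proof}
Keep that length zero for now. We need only consider the replacements in Lemma \ref{count}. The appendix evaluates the terms of (\ref{expansion}) involving only the first five generators. Their sum increases by at least $1$ unless these five move rigidly. This settles $n=5$.

For $n>5$, the distances between heads and tails of different $w_r$ vanish for $X$, so cannot decrease. A generator $w_r$ of type $ef$ also contributes
$$\Psi=\sum_{g\in\Sigma}d(h^fs,gh^es)+\sum_Z\big(d(h^es,Z)+d(h^fs,Z)\big),$$
where $Z$ runs over the heads and tails of $bu$ and $av$. We show that $\Psi$ cannot decrease.

Suppose that $h=a$, and that $bu,av$ have types $ij,kl$. The terms with $g=1,a^{\pm1}$ total $24$ if $e=f$, and $33$ otherwise. Those with $g=c'^{\pm1}$ total at least $14$, their value for $X$. For $|\mu|,|\nu|\le1$ we have $d(s,a^\mu b^{\pm1}a^\nu s)=12(|\mu|+|\nu|)$, so the other terms split into a contribution from $e$ and one from $f$. Applying $a$ to $bP,P,aQ,Q$ changes their distances from $s$ by $12,-12,9,12$, and applying $a^{-1}$ changes them by $12,9,-12,12$. Thus the contribution from $e$ increases by
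$$\begin{cases}24i+9k+12l&\text{if }e=0,\\ 24(1-i)+21(1-j)+12(k-l)&\text{if }e=1,\end{cases}$$
and likewise for $f$. This is non-negative in every case of Lemma \ref{count}, and equals $45$ if $i=j=k=l\ne e$.

Suppose that $h=c$. The first five generators move rigidly, so we conjugate to leave them fixed. The head and tail of $w_r$ are then $s$ or $c^{\pm1}s$. Each one which moves increases its distances to $bP,Q,aQ$ by $7,7,4$, and decreases its distance to $P$ by at most $2$. The terms with $g=a^{\pm1}$ are each at least $10$ and were $12$. Those with $g=b^{\pm1}$ were $0$, and those with $g=1,c^{\pm1}$ still total $14$. So $\Psi$ increases if the head or tail moves.

If $h=b$, then $\Psi$ is unchanged because $b$ fixes $s$.

Hence $L$ increases under every replacement which does not move all of $X$ rigidly, except when $h=b$ and the first five generators move rigidly. In that case $L$ is unchanged. Conjugate to fix those five, and count the letters $b^{\pm1}$ in the cyclically reduced words defining $L$. Each moved head or tail of $w_r$ adds one to each of the four words $w_ra^{\pm1},w_rc^{\pm1}$. It also adds one to two of the four words $w_r(bu)^{\pm1},w_r(av)^{\pm1}$, and removes at most one from each of the other two. The total for $w_r,w_rb,w_rb^{-1}$ does not decrease, nor does the count for any $w_rw_{r'}^{\pm1}$. So the number of letters $b^{\pm1}$ increases. Giving the loop of $b$ a small positive length makes these last inequalities strict and preserves the others.
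\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
By Proposition \ref{strict} and Lemma \ref{realise}, we may regard $X$ as a strictly minimal tuple of hyperbolic elements of $\slk$. Let $\pi$ be a uniformiser, and let $k$ be the diagonal matrix with entries $(1+\pi^r)^{\pm1}$. For large $r$, this is an elliptic element of infinite order, as close to the identity as we wish.

Replace $av$ by $avk$. As translation length is locally constant, the new tuple is still strictly minimal and consists of hyperbolic elements. The group it generates contains $a$, $b$ and $bu$, hence $t$, hence $av$, and hence $k$. It is therefore not discrete, and by Lemma \ref{PPL} the tuple is not a ping pong tuple.
\end{proof}

On this input, \cite[Algorithm 4.2]{C2} finds neither an elliptic generator nor a reducing replacement, and returns true. When $K=\qq_p$, the example can be taken in ${\rm SL_2}(\qq)$, because that group is dense and the conditions on the matrices in Lemma \ref{realise} are open.

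\appendix

\section{The remaining replacements}

We evaluate (\ref{expansion}) for $n=5$ and the replacements of Lemma \ref{count}. The points $P$ and $Q$ lie on the rays from $o$ which spell $(y^{-1}z^{-1}x^{-1}b)^\infty$ and $(bxzy)^\infty$, so each distance is found by free reduction. For example,
\begin{gather*}
d(P,aP)=2p-9,\qquad d(P,cP)=2p-4,\\
d(Q,bQ)=2q-3,\qquad d(bP,Q)=p+q-3.
\end{gather*}
Rows are labelled by $h$ and the types of $bu$ and $av$.

The first table lists the terms which do not involve $c'$. The columns $bu$ and $av$ give $d(\text{tail},g\cdot\text{head})$ for $g=1,a',a'^{-1},b',b'^{-1}$. Bracketed values are exact, and $2p$ (for $bu$) or $2q$ (for $av$) must be added to the others. The next column gives the four distances from the head and tail of $bu$ to the head and tail of $av$, each less $p+q$. The last column is the change in the total, using $2p-2q=3$.

{\footnotesize
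$$\begin{array}{l|c|l|l|l|r}
 &L(a',b')&bu&av&d(Z,Z')&\text{change}\\ \hline
\text{rigid}&33&3,12,[12],3,[0]&9,18,[0],[12],9&12,-3,9,0&0\\ \hline
a;01,00&42&[12],3,3,[24],[0]&9,18,[0],-3,21&12,-3,0,-15&-9\\
a;01,11&42&[12],3,3,[24],[0]&9,18,[0],21,18&21,12,9,0&60\\
a;01,01&42&[12],3,3,[24],[0]&[0],9,9,9,9&12,12,0,0&12\\
a;10,01&42&12,21,3,24,[0]&[0],9,9,[12],[12]&-3,-3,9,9&30\\ \hline
b;00,10&33&3,15,-9,3,[0]&[12],[24],[0],9,9&9,-3,12,0&-9\\
b;11,10&33&3,12,15,3,[0]&[12],[24],[0],9,9&12,0,9,-3&12\\
b;01,10&33&[0],12,12,3,3&[12],[24],[0],9,9&9,-3,9,-3&3\\
b;01,01&33&[0],[12],[12],3,3&9,21,[0],9,9&12,0,12,0&3
\end{array}$$
}

The second table lists the terms which involve $c'$, for each type of $c$. Each entry consists of four numbers:
\begin{itemize}
\item $l(c')+l(c'h)+l(c'h^{-1})$;
\item $l(c'g)+l(c'g^{-1})$, where $g=b'$ if $h=a$, and $g=a'$ if $h=b$;
\item the sum of the two distances $d(\text{tail},c'^{\pm1}\cdot\text{head})$ for $bu$, less $4p$;
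\item the same sum for $av$, less $4q$.
\end{itemize}
For $X$ these add up to $60$. Thus $L(X')-L(X)$ is the sum of the entry, less $60$, plus the change from the first table. The last column gives its least value in the row, omitting the starred entries, for which all five generators move rigidly.

{\footnotesize
$$\begin{array}{l|l|l|l|l|r}
 &c'=c&c'=ch^{-1}&c'=hc&c'=hch^{-1}&\text{least}\\ \hline
a;00,00&16,14,4,26^*&23,20,18,20&27,24,20,22&16,34,34,16&21\\
a;11,11&16,50,14,62&23,32,8,44&27,32,10,44&16,14,4,26^*&47\\
a;01,00&16,32,-4,26&23,26,2,20&27,28,6,22&16,22,16,16&1\\
a;01,11&16,32,-4,62&23,26,2,44&27,28,6,44&16,22,16,26&80\\
a;01,01&16,32,-4,44&23,26,2,26&27,28,6,26&16,22,16,8&14\\
a;10,01&16,32,22,44&23,26,22,26&27,28,22,26&16,22,22,8&38\\ \hline
b;00,00&14,16,4,26^*&14,28,6,26&14,26,6,26&14,38,4,26&12\\
b;11,11&14,38,20,32&14,26,11,29&14,28,13,29&14,16,4,26^*&20\\
b;00,10&14,22,4,32&14,28,6,26&14,26,6,26&14,32,4,20&1\\
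b;11,10&14,22,20,32&14,28,11,26&14,26,13,26&14,32,4,20&22\\
b;01,10&14,22,20,32&14,28,2,26&14,26,6,26&14,32,-8,20&1\\
b;01,01&14,32,20,26&14,26,2,29&14,28,6,29&14,22,-8,32&3
\end{array}$$
}

Every number in the last column is positive, as required in Proposition \ref{strict}.

\end{document}
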